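\documentclass[reqno]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Specl}{Spec_{\ell}}
\DeclareMathOperator{\Specr}{Spec_{r}}
\DeclareMathOperator{\Specb}{Spec_{B}}
\DeclareMathOperator{\cl}{cl}
\newcommand{\bck}[1]{[\![{#1}]\!]}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{{#1}:{#2}\}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\xS}{\mathbf{S}}
\newcommand{\xR}{\mathbf{R}}
\newcommand{\xell}{\boldsymbol{\ell}}
\newcommand{\xCN}{\mathbf{CN}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Real spectra and $\ell$-spectra]
{Separating real spectra and $\ell$-spectra\\ by pointwise arguments}
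\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wehrung determined all inclusions between the classes of real spectra, of $\ell$-spectra, of their spectral subspaces, and of completely normal spectral spaces.
We give a short proof of his theorem, in the following form:
\begin{enumerate}
\item Each real spectrum is a spectral subspace of an $\ell$-spectrum.
\item The real spectrum of the polynomial ring over~$\QQ$ in~$\aleph_1$ variables is not an $\ell$-spectrum.
\item That same space has a spectral subspace which is not a real spectrum.
\item The $\ell$-spectrum of some Abelian $\ell$-group with order-unit, of size~$\aleph_1$, has no topological embedding into a real spectrum.
\item Some completely normal spectral space with~$\aleph_2$ compact open sets has no topological embedding into an $\ell$-spectrum.
\end{enumerate}
The space in~(5) is the powerset of a tournament, and the obstruction is a directed triangle.
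\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

We are concerned with three classes of spaces, each taken up to homeomorphism:
\begin{itemize}
\item $\xR$ consists of the real spectra of commutative unital rings;
\item $\xell$ consists of the $\ell$-spectra of Abelian $\ell$-groups with order-unit;
\item $\xCN$ consists of the completely normal spectral spaces.
\end{itemize}
The prefix~$\xS$ indicates closure under spectral subspaces.
Classically, $\xCN$ contains both~$\xS\xR$ and~$\xS\xell$.
The main theorem of Wehrung~\cite{W} says that
\[
\xR\subsetneqq\xS\xR\subsetneqq\xS\xell\subsetneqq\xCN\,,\qquad
\xR\not\subseteq\xell\,,\qquad
\xell\not\subseteq\xS\xR\,,
\]
with counterexamples of the sizes listed in the abstract.
Our aim is to simplify its proof.
As in~\cite{W}, we also treat Brumfiel spectra of commutative \textit{f}-rings, and the negative results cover groups and \textit{f}-rings without unit.

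The closest earlier results are these.
\begin{itemize}
\item
The first completely normal spectral space outside~$\xR$ is due to Delzell and Madden~\cite{DM94}.
Mellor and Tressl~\cite{MT} developed it into a non-axiomatizability theorem, and asked whether $\xS\xR=\xR$.

\item
The proofs in~\cite{W} take place in the Stone dual lattices.
Statements~(2) and~(3) use real-closed rings, condensates, and a lifting lemma for homomorphisms.
Statement~(5) uses free algebras in a variety of lattices with an extra operation, a natural transformation to a cube of finite lattices, and Kuratowski's Free Set Theorem.

\item
A second example for~(5), whose lattice has the additional property of ``countably based differences'', is obtained in Wehrung~\cite{Ceva} from a lattice version of Ceva's Theorem and the general theory of condensates.
We do not pursue that additional property.

\item
Plo\v{s}\v{c}ica and Wehrung~\cite{PW} showed that~$\aleph_2$ cannot be lowered in~(5).
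\end{itemize}

We work directly with points.
Elements of the group or ring are regarded as functions on its spectrum, whose values at each point lie in a chain, and strict inequalities define open sets.
The proof then runs as follows.
\begin{itemize}
\item
Statement~(1) is Theorem~\ref{T:1}.
The argument is the one in~\cite[\S~5]{W}.
We include a proof of the result of Delzell and Madden~\cite{DM95} on which it depends.

\item
Statements~(2) and~(3) are Theorems~\ref{T:2} and~\ref{T:3}.
Both follow from one observation: if an uncountable family converges to a point, then any countably many neighborhoods of that point contain a common member of the family.
This replaces condensates and the lifting lemma, and a polynomial ring replaces the real-closed rings.

\item
Statement~(4) is Theorem~\ref{T:4}.
The group, and the idea of setting an uncountable scale against connectedness, come from~\cite[\S~6]{W}, which builds on~\cite{DM94}.
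We replace the lattice computations by an intermediate value argument on~$[0,1]$.

\item
Statement~(5) is Theorem~\ref{T:5}.
Every tournament yields a completely normal spectral space, by a construction that we have not found in the literature.
For a suitable tournament, an embedding into an $\ell$-spectrum would give $a>b>c>a$ in a totally ordered group.
From~\cite[\S~7]{W} we retain the idea of violating transitivity on a free triple in the sense of Kuratowski~\cite{Kur}; the triple is chosen by hand.
\end{itemize}

Apart from elementary facts about ordered groups and rings, the five proofs rely only on the two standard facts about spectral spaces stated in Subsection~\ref{Su:Spectral}.

\section{Basic concepts}\label{S:Basic}

Background on $\ell$-groups and \textit{f}-rings can be found in~\cite{BKW}.
All groups and rings below are commutative.
Compact spaces need not be Hausdorff.
The \emph{Cantor cube}~$2^I$ is the powerset of~$I$ with its compact product topology.

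\subsection{Spectral spaces}\label{Su:Spectral}
A space is \emph{spectral} if it is compact and sober, and its compact open sets form a basis stable under finite intersections.
A subspace~$Y$ of such a space is a \emph{spectral subspace} if it is spectral and $U\cap Y$ is compact for each compact open~$U$.
A spectral space is \emph{completely normal} if, of any two points in the closure of a singleton, one lies in the closure of the other.
We use the following facts from Hochster~\cite{Hoch}.
\begin{itemize}
\item[(H1)]
The \emph{patch topology} of a spectral space, generated by the compact open sets and their complements, is compact Hausdorff.

\item[(H2)]
A family of clopen subsets of a compact space that separates points (in the $\mathrm{T}_0$ sense) is a subbasis of a spectral topology.
\end{itemize}
In~(H2), finite unions of finite intersections of members of the family are closed in a finer compact topology, so they are exactly the compact open sets of the new topology.
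Applying~(H2) to the traces of the compact open sets, we see from~(H1) that \emph{every patch-closed subset of a spectral space is a spectral subspace}.

\subsection{$\ell$-spectrum and Brumfiel spectrum}\label{Su:lB}
For an $\ell$-group~$A$, let~$\Specl A$ be the set of $\ell$-ideals~$P$ with $A/P$ nonzero and totally ordered.
For an \textit{f}-ring~$A$, possibly without unit, let~$\Specb A$ be the set of ring $\ell$-ideals~$P$ with $A/P$ nonzero, totally ordered, and without zero divisors.

In both cases, $a(P)$ denotes the class of $a\in A$ in~$A/P$, and $\bck{a>b}$ is the set of points~$P$ with $a(P)>b(P)$; similarly for other relations.
The topology is generated by the sets $\bck{a\neq0}$.
Thus $Q\in\cl\set{P}$ if{f} $P\subseteq Q$.
Each set $\bck{a>b}=\bck{(a-b)\vee0\neq0}$ is open, so a strict inequality valid at~$Q$ is valid at every point $P\subseteq Q$.

The set $\bck{a\neq0}$ is closed in the Cantor cube~$2^A$, being defined by conditions each of which involves finitely many elements.
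It is therefore compact in the spectrum, whose topology is coarser.
If~$A$ has an order-unit (resp., a ring unit)~$u$, then the whole spectrum is $\bck{u\neq0}$, which is spectral by~(H2).

The union and the intersection of $\bck{a\neq0}$ and $\bck{b\neq0}$ are $\bck{|a|\vee|b|>0}$ and $\bck{|a|\wedge|b|>0}$.
Consequently, for \emph{any} subspace~$X$ of either spectrum,
\begin{equation}\label{Eq:trace}
\text{each compact open subset of }X\text{ equals }X\cap\bck{a>0}\text{ for some }a\geq0\,.
\end{equation}

\subsection{Real spectrum}\label{Su:Real}
The points of the real spectrum~$\Specr A$ of a unital ring~$A$ are the \emph{prime cones}: the subsets~$P$, closed under sums and products, such that $P\cup(-P)=A$ and $P\cap(-P)$ is a prime ideal.
Each of them makes $A_P=A/(P\cap(-P))$ a totally ordered domain.
Conversely, a unital homomorphism~$\varphi$ from~$A$ to a totally ordered domain \emph{defines} the point $\setm{a}{\varphi(a)\geq0}$.

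We write~$a(P)$ for the class of~$a$ in~$A_P$ and use brackets as above.
The topology is generated by the sets $\bck{a>0}=\setm{P}{-a\notin P}$.
Since prime cones form a closed subset of~$2^A$, (H2) shows that $\Specr A$ is spectral and that those sets are compact.

\section{Embedding real spectra into $\ell$-spectra}\label{S:Embed}

The next result is \cite[Proposition~3.3]{DM95}.
The first paragraph of its proof goes back to Henriksen and Isbell~\cite{HI}.

\begin{proposition}[Delzell and Madden]\label{P:DM}
Every real spectrum is homeomorphic to the Brumfiel spectrum of a unital \textit{f}-ring.
\end{proposition}

\begin{proof}
Let $X=\Specr A$, let~$A'$ be the image of~$A$ in the \textit{f}-ring $\Pi=\prod_{P\in X}A_P$, and let~$B$ be the sublattice of~$\Pi$ generated by~$A'$.
Addition distributes over~$\vee$ and~$\wedge$, and negation exchanges them, so~$B$ is an additive subgroup.
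Multiplication by an element $d\geq0$ of~$\Pi$ is a lattice endomorphism, so $dA'\subseteq B$ implies $dB\subseteq B$.
Each $a\in A'$ is the difference of the nonnegative elements $a^2+1$ and $a^2-a+1$ of~$A'$; hence $A'B\subseteq B$.
The same implication now applies to all $d\geq0$ in~$B$, and these generate~$B$ as a group.
Thus~$B$ is a unital \textit{f}-ring.

For $P\in X$, let $\kappa(P)\in\Specb B$ be the kernel of the projection $B\to A_P$.
An element of~$B$ has the same sign at~$P$ as at~$\kappa(P)$, so~$\kappa$ is injective.
Given $Q\in\Specb B$, let $P\in X$ be defined by $A\to B/Q$.
The elements of~$A'$ have the same signs at~$P$ as at~$Q$, hence so do their lattice combinations, and $Q=\kappa(P)$.
Thus~$\kappa$ is bijective.
The two topologies correspond because $\bck{\bigvee_i\bigwedge_ja_{ij}>0}=\bigcup_i\bigcap_j\bck{a_{ij}>0}$.
\end{proof}

\begin{theorem}\label{T:1}
Every Brumfiel spectrum of a unital \textit{f}-ring, and in particular every real spectrum, belongs to~$\xS\xell$.
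\end{theorem}

\begin{proof}
For a unital \textit{f}-ring~$A$, the set $G=\setm{a\in A}{|a|\leq n\cdot1\text{ for some }n<\omega}$ is an $\ell$-group with order-unit~$1$.
Consider the map $\Specb A\to\Specl G$, $P\mapsto P\cap G$.
The inverse images of the compact open sets are the subsets $\bck{g\neq0}$ of $\Specb A$, for $g\in G$.
Since $\bck{a\neq0}=\bck{|a|\wedge1\neq0}$ for all $a\in A$, these are exactly the compact open subsets of $\Specb A$.
They separate points and form a basis, so our map is a homeomorphism onto a spectral subspace.
\end{proof}

\section{Two counterexamples from one polynomial ring}\label{S:Poly}

A family of points \emph{converges to}~$Q$ if each neighborhood of~$Q$ contains its terms for all but finitely many indices.
The $\ell$-group case of the next lemma is a pointwise form of having countably based differences (cf.~\cite{CGL,IMM,MV1}).
The \textit{f}-ring case takes the place of the convexity property used in~\cite{W}, which originates in Knebusch and Scheiderer~\cite{KS}.

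\begin{lemma}\label{L:Conv}
Let~$X$ be an $\ell$-spectrum or a Brumfiel spectrum, let~$U$ and~$V$ be compact open in~$X$, and let $(P_\xi)_{\xi<\omega_1}$ converge to a point $Q\in U\setminus V$.
In the Brumfiel case, assume also that no $\cl\set{P_\xi}$ is contained in~$U$.
Then some $\cl\set{P_\xi}$ meets $U\setminus V$.
\end{lemma}

\begin{proof}
Let~$A$ be the $\ell$-group or \textit{f}-ring in question.
Write $U=\bck{a>0}$ and $V=\bck{b>0}$ with $a,b\geq0$, so that $a(Q)>0=b(Q)$.
The letter~$n$ ranges over positive integers.

\emph{The $\ell$-group case.}
Each $\bck{a>nb}$ is a neighborhood of~$Q$, so some $P=P_\xi$ lies in all of them.
In the totally ordered group~$A/P$, the set
\[
N=\setm{c}{n|c|<a\text{ for all }n}
\]
is a convex subgroup containing~$b$ but not~$a$.
Its inverse image in~$A$ is a point of $\cl\set{P}$ lying in $U\setminus V$.

\emph{The \textit{f}-ring case.}
Likewise, some $P=P_\xi$ lies in all the sets $\bck{a^n>b}$.
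We compute in~$A/P$ and its ordered field of fractions.
Since $\cl\set{P}\not\subseteq U$, the element $a>0$ belongs to a proper convex ideal of~$A/P$.
That ideal has no element $e\geq1$, for otherwise $|c|\leq|c|e$ would put every~$c$ into it.
Hence $2a<1$, and $|d|a<1$ for all $d\in A/P$.
The convex set
\[
N=\setm{c\in A/P}{|c|<a^n\text{ for all }n}
\]
contains~$b$ but not~$a$.
It is an ideal: for $c,c'\in N$ and $d\in A/P$, we have $|c\pm c'|<2a^{n+1}<a^n$ and $|dc|\leq|d|a^{n+1}<a^n$.
It is prime: $|c|\geq a^m$ and $|d|\geq a^n$ imply $|cd|\geq a^{m+n}$.
Again its inverse image in~$A$ is the required point.
\end{proof}

\begin{notation}\label{N:Poly}
Let $R=\QQ[s,t,x_\xi:\xi<\omega_1]$, a polynomial ring of cardinality~$\aleph_1$.
In $X=\Specr R$, consider the compact open sets $U=\bck{t\neq0}$ and $V=\bck{s\neq0}$.

Order the rational function field $K=\QQ(\sigma,\tau)$ by giving a nonzero polynomial $\sum c_{mn}\sigma^m\tau^n$ the sign of its nonzero coefficient with lexicographically least index~$(m,n)$.
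For every polynomial~$f$ over~$\QQ$,
\begin{equation}\label{Eq:lex}
\text{if }f(0,\tau)>0\text{ or }f(0,0)>0\,,\text{ then }f(\sigma,\tau)>0\,.
\end{equation}
For $\xi<\omega_1$ and $c\in K$, we define points of~$X$ by the following homomorphisms $R\to K$:
\[
\begin{array}{c|cccc}
 & s & t & x_\xi & x_\eta\ (\eta\neq\xi)\\ \hline
P_\xi(c) & \sigma & \tau & c & 0\\
Q & 0 & \tau & 0 & 0\\
M_\xi & 0 & 0 & 1 & 0
\end{array}
\]
\end{notation}

Observe that $Q\in U\setminus V$.
By~\eqref{Eq:lex}, an element of~$R$ that is positive at~$Q$ is positive at~$P_\xi(c)$ as soon as it does not involve~$x_\xi$.
Hence, for each $c\in K$, \emph{the family $(P_\xi(c))_{\xi<\omega_1}$ converges to~$Q$}.

\begin{theorem}\label{T:2}
The space $\Specr R$ is not homeomorphic to any $\ell$-spectrum.
\end{theorem}

\begin{proof}
The point $P_\xi(1/\sigma)$ lies in the closed set $\bck{sx_\xi=1}$, which is contained in~$V$.
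So the conclusion of Lemma~\ref{L:Conv} fails for the family $(P_\xi(1/\sigma))_{\xi<\omega_1}$.
\end{proof}

\begin{theorem}\label{T:3}
Some spectral subspace of $\Specr R$ is homeomorphic to no Brumfiel spectrum, and therefore to no real spectrum.
\end{theorem}

\begin{proof}
Put $P_\xi=P_\xi(1)$ and
\[
Y=X\setminus\bigcup_{\xi<\omega_1}\bigl(\bck{x_\xi\neq0}\setminus\set{P_\xi,M_\xi}\bigr)\,.
\]
The sets removed are patch-open by~(H1), so~$Y$ is a spectral subspace.
It contains~$Q$ and all~$P_\xi$ and~$M_\xi$.
The set $\set{P_\xi,M_\xi}=Y\cap\bck{x_\xi=1}$ is closed in~$Y$, and $M_\xi\in\cl\set{P_\xi}$ by~\eqref{Eq:lex}.
Thus the closure of~$P_\xi$ in~$Y$ is $\set{P_\xi,M_\xi}$.
As $M_\xi\notin U$ and $P_\xi\in V$, this closure is not contained in~$U$ and misses $U\setminus V$.
By Lemma~\ref{L:Conv}, applied to $U\cap Y$ and $V\cap Y$, the space~$Y$ is not a Brumfiel spectrum.
The last assertion follows from Proposition~\ref{P:DM}.
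\end{proof}

\begin{remark}
The rings used in~\cite{W} for these two results are real-closed.
To recover that feature, replace~$R$ by its real closure, which has the same real spectrum (Schwartz~\cite[Chapter~I]{Sch}).
Its elements are determined by their graphs, which are constructible subsets of $\Specr R[T]$, so its cardinality is still~$\aleph_1$.
\end{remark}

\section{An $\ell$-spectrum contained in no Brumfiel spectrum}\label{S:Path}

\begin{notation}
Let~$F$ be the countable $\ell$-group of continuous functions $[0,1]\to\RR$ generated by $a\colon r\mapsto r$ and $b\colon r\mapsto1-r$.
Let~$H$ be the free Abelian group on $(c_\xi)_{\xi<\omega_1}$, totally ordered by giving a nonzero element the sign of its first nonzero coefficient.
Let $G=H\times_{\mathrm{lex}}F$; thus $(h,f)\geq0$ if{f} either $h>0$, or $h=0$ and $f\geq0$.
We view~$H$ and~$F$ as subgroups of~$G$.
\end{notation}

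This is the $\ell$-group of~\cite[\S~6]{W}.
Its cardinality is~$\aleph_1$, and~$c_0$ is an order-unit.

\begin{theorem}\label{T:4}
The space $\Specl G$ has no topological embedding into a Brumfiel spectrum, and therefore none into a real spectrum.
\end{theorem}

\begin{proof}
For $r\in[0,1]$, let $P_r\in\Specl G$ be the kernel of the $\ell$-homomorphism $G\to H\times_{\mathrm{lex}}\RR$, $(h,f)\mapsto(h,f(r))$.
The map $r\mapsto P_r$ is continuous, since the inverse image of $\bck{(h,f)\neq0}$ is either $[0,1]$ or $\setm{r}{f(r)\neq0}$.
For $\xi<\omega_1$, the subgroup~$Q_\xi$ generated by~$F$ and the~$c_\eta$ with $\eta>\xi$ is also a point of $\Specl G$.
It contains every~$P_r$ and omits~$c_\xi$.

Suppose that $e\colon\Specl G\to\Specb A$ is an embedding.
By~\eqref{Eq:trace}, there are $x,y,z_\xi\geq0$ in~$A$ that vanish at~$e(P)$ exactly when $a$, $b$, $c_\xi$, respectively, vanish at~$P$.
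Let ``at~$r$'' mean ``in the totally ordered domain $A/e(P_r)$''.
Then~$x$ vanishes exactly at~$0$ and~$y$ exactly at~$1$.
If $\xi<\eta$, then $z_\xi>z_\eta$ at~$e(Q_\xi)$, which lies in the closure of each~$e(P_r)$.
Hence, at every~$r$, the~$z_\xi$ are positive and strictly decreasing.

For each~$\xi$, the disjoint open subsets
\[
W_\xi=\setm{r}{x>z_\xi y\text{ at }r}\quad\text{and}\quad
\setm{r}{x<z_\xi y\text{ at }r}
\]
of $[0,1]$ contain~$1$ and~$0$, respectively.
By connectedness, $x=z_\xi y$ at some~$r_\xi$ with $0<r_\xi<1$.
Since $y>0$ at~$r_\xi$, we obtain
\[
r_\xi\in W_\eta\iff z_\xi>z_\eta\text{ at }r_\xi\iff\xi<\eta\,.
\]
In a fixed countable basis of $[0,1]$, choose~$B_\xi$ with $r_\xi\in B_\xi\subseteq W_{\xi+1}$.
For $\xi<\eta$ we have $r_\eta\in B_\eta\setminus B_\xi$.
So the~$B_\xi$, for $\xi<\omega_1$, are pairwise distinct, which is impossible.
\end{proof}

\section{Completely normal spaces from tournaments}\label{S:Tour}

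A \emph{tournament} is a set~$I$ with an irreflexive relation, read ``$i$ beats~$j$'', such that of any two distinct elements exactly one beats the other.

\begin{definition}
For a tournament~$I$, let~$T(I)$ be the powerset of~$I$, with the topology generated by the sets
\[
U(i,F)=\setm{S\subseteq I}{i\in S\text{ and }S\cap F=\varnothing}\,,
\]
where $i\in I$ and~$F$ is a finite set of elements that beat~$i$.
\end{definition}

Complete normality comes from the familiar fact that the dominant subsets of a tournament are nested.

\begin{lemma}\label{L:Tour}
The space~$T(I)$ is spectral and completely normal, and each $U(i,F)$ is compact.
If~$I$ is infinite, then~$T(I)$ has exactly~$|I|$ compact open sets.
\end{lemma}

\begin{proof}
The sets $U(i,F)$ are clopen in the Cantor cube~$2^I$, and the $U(i,\varnothing)$ separate points.
Thus~(H2) and the comment following it give everything except complete normality.

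The topology is already generated by the $U(i,F)$ with $|F|\leq1$.
Therefore
\[
S'\in\cl\set{S}\iff
S'\subseteq S\text{ and no element of }S\setminus S'\text{ beats an element of }S'\,.
\]
Let $S',S''\in\cl\set{S}$.
If there were $i\in S'\setminus S''$ and $j\in S''\setminus S'$, then neither would beat the other.
So we may assume that $S'\subseteq S''$.
Since $S''\setminus S'\subseteq S\setminus S'$, it follows that $S'\in\cl\set{S''}$.
\end{proof}

\begin{theorem}\label{T:5}
Let $I=I_0\sqcup I_1\sqcup I_2$ be a tournament in which $|I_n|=\aleph_n$ and every element of~$I_n$ beats every element of~$I_{n+1}$, with $I_3=I_0$.
Then the completely normal spectral space~$T(I)$, which has~$\aleph_2$ compact open sets, has no topological embedding into an $\ell$-spectrum.
\end{theorem}

\begin{proof}
Suppose that~$T(I)$ is a subspace of the $\ell$-spectrum of an $\ell$-group~$A$.
By~\eqref{Eq:trace}, there are elements $a_i\geq0$ of~$A$ with $U(i,\varnothing)=T(I)\cap\bck{a_i>0}$.
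For $i\neq j$, we have $a_i>0=a_j$ at the point~$\set{i}$.
For fixed~$i$, the sets $U(i,F)$ are stable under finite intersections and are the only generators containing~$\set{i}$, so they form a neighborhood basis of that point.
Hence there is a finite set~$F_{ij}$, of elements that beat~$i$, such that
\[
U(i,F_{ij})\subseteq\bck{a_i>a_j}\,.
\]
Choose successively
\[
k\in I_2\setminus\bigcup_{p\in I_0,\ q\in I_1}F_{pq}\,,\qquad
j\in I_1\setminus\bigcup_{p\in I_0}F_{kp}\,,\qquad
i\in I_0\setminus F_{jk}\,.
\]
This is possible because the excluded sets are, in turn, of size at most~$\aleph_1$, countable, and finite.

Let $S=\set{i,j,k}$.
The only element of~$S$ that beats~$i$ is~$k$, and $k\notin F_{ij}$; thus $S\in U(i,F_{ij})$.
In the same way, $i\notin F_{jk}$ gives $S\in U(j,F_{jk})$, and $j\notin F_{ki}$ gives $S\in U(k,F_{ki})$.
At the point~$S$ we get
\[
a_i>a_j>a_k>a_i\,,
\]
a contradiction.
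\end{proof}

\end{document}
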